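\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{proof}{\noindent\textbf{Proof.~}}{\hfill$\square$\par\medskip}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}

\begin{document}

\title{Three-qubit gates have Schmidt rank at most eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three-qubit unitary gates are known to attain every Schmidt rank from one to seven, and it has been asked whether ranks eight and nine occur. We prove that every three-qubit operator has Schmidt rank at most eight, so no gate of rank nine or more exists. The bound is sharp for operators. It determines the maximal rank of complex $4\times4\times4$ tensors, for which the previous upper bound was ten. We also show that the gate proposed as a candidate for rank eight has rank seven. Whether some other unitary gate has rank eight remains open. Finally, we complete the list of minimal CNOT counts for Schmidt ranks one to seven. Ranks five and six need exactly four CNOT gates, one more than rank seven.
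\end{abstract}

\maketitle

\section{Introduction}

The Schmidt rank of a quantum gate is the least number of product operators that add up to it. For two-qubit unitary gates its possible values are one, two and four \cite{Nielsen}. For three qubits, Song, Chen and Hu constructed gates of each rank from one to seven \cite{SCH}. They found a further gate $U_8$ whose rank is seven or eight, and they asked whether ranks eight and nine exist. Later work has treated the structure of gates of rank two \cite{SCY} and of controlled gates of rank three \cite{Zhang}.

A three-qubit operator is a complex $4\times4\times4$ tensor, and its Schmidt rank is its tensor rank. The generic value is seven \cite{Lickteig}. To our knowledge, the best upper bound valid for all such tensors has been ten. It comes from the estimate $n(n+1)/2$ for $n\times n\times n$ tensors due to Atkinson, Stephens and Lloyd \cite{AS,AL}; see also \cite{SMS,BFZ}. Buczy\'nski and Micha{\l}ek recently obtained the asymptotically optimal bound $n^2/3+O(n^{3/2})$ \cite{BM}, but their estimate gives no improvement for $n=4$. Over the field with two elements, the case $n=4$ has been settled by computer search \cite{Yang}.

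In this paper we prove in Theorem \ref{thm:max} that the maximal Schmidt rank of a three-qubit operator is eight. The proof rests on Lemmas \ref{le:complete} to \ref{le:open}, and it uses no computer calculation. Together with \cite{SCH}, it shows that the set of Schmidt ranks of three-qubit unitary gates is either $\{1,\dots,7\}$ or $\{1,\dots,8\}$. We do not decide between these two sets. However, we show in Theorem \ref{thm:u8} that the candidate $U_8$ has rank seven.

We also consider how many controlled-NOT (CNOT) gates are needed to reach a given Schmidt rank. The minimum is known for ranks one, two, four and seven \cite{SCH}, and for rank three \cite{Zhang}. For ranks five and six, Ref.~\cite{SCH} gives the lower bound three, and circuits with six and five CNOT gates that use an auxiliary qutrit level. We prove in Theorems \ref{thm:three} and \ref{thm:four} that the minimum for qubit circuits is four in both cases.

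Sec.~\ref{sec:rank} contains the preliminaries, the upper bound and the rank of $U_8$. Sec.~\ref{sec:cnot} deals with CNOT circuits, and Sec.~\ref{sec:con} states what is left open.

\section{Schmidt rank of three-qubit gates}
\label{sec:rank}

Let $\bbM_n$ be the space of complex $n\times n$ matrices, $I_n$ the identity, and $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices. The Schmidt rank $\sr(T)$ of an operator on qubits $A,B,C$ is the least $r$ with $T=\sum_{i=1}^rA_i\otimes B_i\otimes C_i$. After choosing bases of $\bbM_2\cong\bbC^4$, we regard $T$ as a trilinear form $T(a,b,c)$. We use $\sr$ for tensors of other sizes too. In the proofs, ``rank'' alone means matrix rank. Two tensors are \emph{equivalent} if they differ by invertible linear maps on the three factors. Equivalent tensors have the same Schmidt rank.

For $a\ne0$, the matrix $T(a)=T(a,\cdot,\cdot)$ is an \emph{$A$-slice}. Its rows correspond to $B$ and its columns to $C$. Restricting $a$ to a two-dimensional subspace gives an \emph{$A$-pencil}. We put $D_A(a)=\det T(a)$, and we make the same definitions for $B$ and $C$. The Schmidt rank is the least number of rank-one matrices whose span contains all $A$-slices \cite{BCS}. The word ``general'' means outside a proper algebraic subset.

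The \emph{Strassen tensor} is the $2\times2$ matrix multiplication tensor
\begin{equation}
\mathcal{M}=\sum_{i,j,k=1}^2x_{ij}y_{jk}z_{ik}.
\end{equation}
Its $A$-slices are the matrices $X\otimes I_2$, and $\sr(\mathcal M)=7$ \cite{Strassen69,Winograd}.

We need three known facts. Let $L_k$ be the $k\times(k+1)$ pencil with $y_1$ on the diagonal and $y_2$ on the superdiagonal.

\begin{lemma}
\label{le:known}
(i) \cite{JaJa,BCS} Up to zero rows and columns, every pencil is equivalent to a direct sum of Jordan blocks and blocks $L_k$, $L_k^T$ with $k\ge1$. Its Schmidt rank is the sum of $k+1$ over the blocks $L_k$ and $L_k^T$, plus the total size of the Jordan blocks, plus $\delta$. Here $\delta$ is the largest number of Jordan blocks of size at least two that share an eigenvalue.

(ii) \cite{AS,SMS} Every complex $3\times4\times4$ tensor has Schmidt rank at most seven.

(iii) \cite{BCS} If a coordinate of $a$ occurs in $T(a,b,c)$, then replacing it by a suitable linear form in the other coordinates of $a$ lowers the Schmidt rank by at least one.
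\end{lemma}

By (i), a $4\times4$ pencil whose determinant has four distinct roots has Schmidt rank four, and a $2\times3$ pencil has Schmidt rank at most three. Also, a $3\times4$ pencil has Schmidt rank at most four unless it is equivalent to
\begin{equation}
\label{eq:bad}
\begin{bmatrix}y_1&y_2&0&0\\0&0&y_1&y_2\\0&0&0&y_1\end{bmatrix}.
\end{equation}

Atkinson and Stephens bounded tensor ranks by adding diagonal matrices to a pencil until its determinant has distinct roots \cite{AS}. We begin with a version of their idea for arbitrary rank-one matrices.

Write the $A$-slices of $T$ as $P(y)+M(x)$, where $P$ and $M$ are pencils and $x,y\in\bbC^2$. Suppose that $P$ lies in the span of $E_i=e_if_i^T$, $i=1,\dots,4$. Call $S\subseteq\{1,2,3,4\}$ \emph{admissible} if both $(e_i)_{i\in S}$ and $(f_i)_{i\in S}$ are linearly independent. For such $S$, restrict the bilinear form $v^TM(x)u$ to the vectors with $v^Te_i=f_i^Tu=0$ for all $i\in S$, and let $m_S(x)$ be its determinant. It is a binary form of degree $4-|S|$, defined up to a nonzero factor. We put $m_S=1$ if $|S|=4$.

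\begin{lemma}
\label{le:complete}
If no square of a linear form divides all the $m_S$, then $\sr(T)\le8$. This holds in particular if some $m_S$ with $|S|\ge3$ is nonzero, or if some $m_S$ with $|S|=2$ is a product of two independent linear forms.
\end{lemma}
\begin{proof}
Let $F(x,t)=\det(M(x)+\sum_it_iE_i)$. For admissible $S$, the coefficient of $\prod_{i\in S}t_i$ is $m_S$ up to a nonzero factor. So $F\ne0$. Since $F$ has degree at most one in each $t_i$, a repeated irreducible factor would be a linear form in $x$, and its square would divide every $m_S$. Hence $F$ is squarefree.

For general linear forms $t_i(x)$, the binary form $F(x,t(x))$ therefore has four distinct roots. So $M(x)+\sum_it_i(x)E_i$ lies in the span of four rank-one matrices. Together with the $E_i$, they span a space containing every $A$-slice.
\end{proof}

\begin{lemma}
\label{le:key}
If $T$ has a slice of rank at most one, or a pencil of Schmidt rank at most four, then $\sr(T)\le8$.
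\end{lemma}
\begin{proof}
In the first case $T$ is the sum of a product tensor and a $3\times4\times4$ tensor, so Lemma \ref{le:known} (ii) applies. From now on, all slices in all three directions have rank at least two.

Let $P$ be an $A$-pencil with $\sr(P)\le4$, and let $M(x)$ be a complementary pencil. Let $p$ be the dimension of the sum of the column spaces of the matrices in $P$, and define $q$ likewise with row spaces. We may assume that $p\le q$ and that $P$ is supported in the upper left $p\times q$ block. Then $p\ge2$. Also $q\ge3$, because a $2\times2$ pencil has a singular member. We use the following observation.

$(*)$ If $v\ne0$ and $v^TP=0$, then the entries of $v^TM(x)$ span all linear forms in $x$. The same holds for $M(x)u$ if $u\neq0$ and $Pu=0$.

Indeed, the $B$-slice at $v$ or the $C$-slice at $u$ would otherwise have rank at most one. We now choose the $E_i$ so that Lemma \ref{le:complete} applies.

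First, let $(p,q)=(4,4)$. Then $\{1,2,3,4\}$ is admissible for any choice of the $E_i$.

Second, let $(p,q)=(3,4)$, and take the $E_i$ inside the block. The $f_i$ form a basis, with dual basis $u_i$. The $e_i$ are nonzero and span $\bbC^3$, so they satisfy a unique linear relation. Its support $\Sigma$ has at least two elements. For $i\in\Sigma$, the complement $S$ of $\{i\}$ is admissible, and $m_S=v^TM(x)u_i$ with $v=(0,0,0,1)^T$. By $(*)$, at least two of the four forms $v^TM(x)u_i$ are nonzero. So we are done if $|\Sigma|\ge3$.

Suppose instead that $\Sigma=\{1,2\}$. A member of $P$ involving neither $E_3$ nor $E_4$ has rank at most one, so it is zero. Hence $P$ has a basis $N,N'$ such that $N$ does not involve $E_4$ and $N'$ does not involve $E_3$. Both have rank two, and their column spaces are distinct planes. Split each of them into two rank-one matrices along a general basis of its column space. For these new $E_i$ we have $|\Sigma|=4$.

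Third, let $(p,q)=(3,3)$, and write
\[
M(x)=\begin{bmatrix}*&g(x)\\h(x)^T&w(x)\end{bmatrix}
\]
with $g(x),h(x)\in\bbC^3$. In both choices below, the $E_i$ lie in the block and $S=\{1,2,3\}$ is admissible, with $m_S=w$. So we may assume $w=0$. By $(*)$, the entries of $g$ then span all linear forms, and so do those of $h$. For an admissible pair $S$ we have
\begin{equation}
\label{eq:pair}
m_S=(v^Tg(x))\,(h(x)^Tu),
\end{equation}
where $v,u\in\bbC^3$ annihilate the $e_i$ and the $f_i$ with $i\in S$, respectively.

Suppose that the $3\times3$ pencil $P$ has two independent singular members $N,N'$. Their column spaces are distinct planes, and so are their row spaces. We can write $N=E_1+E_2$ and $N'=E_3+E_4$, where $e_1,f_1,e_3,f_3$ have general directions in the respective planes. For $S=\{1,3\}$, the vectors $v$ and $u$ are then general. So the two factors in \eqref{eq:pair} are independent.

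Otherwise $P$ is regular with a single eigenvalue, and its singular member has rank two. So we may assume that $P$ is spanned by $I_3$ and the nilpotent Jordan block $J$. Let $E_4$ be the matrix unit in position $(3,1)$, and let $E_1,E_2,E_3$ be the spectral projectors of $J+\epsilon^3E_4$ with $\epsilon\ne0$. For the three pairs $S\subset\{1,2,3\}$ we get $v=(\lambda^2,\lambda,1)^T$ and $u=(1,\lambda,\lambda^2)^T$, where $\lambda$ runs over the cube roots of $\epsilon^3$. For general $\epsilon$, all six resulting factors in \eqref{eq:pair} are nonzero. If $l(x)^2$ divided all three products, then every entry of $g$ would be a multiple of $l$. This contradicts $(*)$.

Fourth, let $(p,q)=(2,3)$. Then $P$ lies in the span of three matrices $E_1,E_2,E_3$ in the block, and $f_1,f_2,f_3$ are independent. The vectors $e_1,e_2,e_3$ are pairwise independent, since $P$ has no member of rank one. Put $v=(0,0,0,1)^T$. The three planes $\{u:f_i^Tu=f_j^Tu=0\}$ span $\bbC^4$. By $(*)$, one of them contains a vector $u$ with $v^TM(x)u\ne0$. Take $e_4=(0,0,1,0)^T$, and take $f_4$ so that $f_i,f_j,f_4$ span the annihilator of $u$. Then $m_{\{i,j,4\}}=v^TM(x)u\ne0$.

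Fifth, let $(p,q)=(2,4)$. We may assume that the first two rows of $P(y)$ are $[\,y_1I_2\ \ y_2I_2\,]$. Let $R(x)$ consist of the last two rows of $M(x)$. Define $\rho:\bbC^4\to\bbM_2$ by $\rho(u)x=R(x)u$, and let $W$ be its image.

The determinant is a nondegenerate quadratic form on $\bbM_2$. Pairing with a nonzero isotropic vector is a functional $X\mapsto v^TXx$ with $v,x\ne0$. By $(*)$, no such functional vanishes on $W$. Thus $W^\perp$ contains no nonzero isotropic vector. It follows that $\dim W\ge3$ and that the form is nondegenerate on $W$.

For a general plane $\Pi\subset\bbC^4$, the image $\rho(\Pi)$ is therefore a nondegenerate plane. It is spanned by two rank-one matrices $gh^T$ and $g'h'^T$ whose sum is invertible. So the determinant of $R(x)$ on $\Pi$ is a nonzero multiple of $(h^Tx)(h'^Tx)$, and these two factors are independent.

It remains to realize this determinant as some $m_S$. The kernels of the members of $P$ sweep out the quadric $u_1u_4=u_2u_3$. Hence $\Pi$ has a basis $u,u'$ with $Nu=N'u'=0$ for some basis $N,N'$ of $P$. Choose $f_1\ne0$ in the row space of $N$ with $f_1^Tu'=0$. Choose $f_3\ne0$ in the row space of $N'$ with $f_3^Tu=0$. Write $N=E_1+E_2$ and $N'=E_3+E_4$. Adding a multiple of $f_1$ to $f_2$ changes $e_1$ by a multiple of $e_2$, so we can make $e_1,e_3$ independent. Then $m_{\{1,3\}}$ is the determinant of $R(x)$ on $\Pi$.
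\end{proof}

We call $T$ \emph{exceptional} if Lemma \ref{le:key} does not apply to it. Thus all its slices have rank at least two, and all its pencils have Schmidt rank at least five. In particular, each direction contains at most one slice of rank two, up to scalars.

The next two lemmas describe exceptional tensors. The first uses kernel vectors of low degree, as in the classification of matrix spaces of bounded rank \cite{Atkinson,EH}. For $z\in\bbC^3$, let $K(z)$ be the skew-symmetric matrix with $K(z)w=z\times w$.

\begin{lemma}
\label{le:quadric}
If $T$ is exceptional, then each of $D_A,D_B,D_C$ is the square of an irreducible quadratic form.
\end{lemma}
\begin{proof}
If $D_A$ were nonzero and squarefree, a general $A$-pencil would have Schmidt rank four. So it suffices to show that no square of a linear form divides $D_A$. This also excludes $D_A=0$.

Suppose that $z_0^2$ divides $D_A$, where $a=(z,z_0)$ and $z\in\bbC^3$. Write $T(a)=G(z)+z_0M$. Then $G(z)$ is always singular, and it has rank three for general $z$. By unique factorization, $\adj G(z)=u(z)v(z)^T$, where $u,v$ are homogeneous polynomial vectors whose degrees add up to three. Exchanging $B$ and $C$ if necessary, we have $\deg u\le1$ and $G(z)u(z)=0$. Let $k$ be the dimension of the span of the entries of $u$.

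If $k=1$, then $G$ has a constant kernel vector. The $C$-slice at this vector has rank at most one, which is impossible.

If $k=2$, we may assume $u=(z_1,z_2,0,0)^T$. The first two columns of $G$ are then $z_2w$ and $-z_1w$ for a constant vector $w$. This gives two independent $C$-slices of rank at most two, which is impossible.

If $k=3$, we may assume $u=(z_1,z_2,z_3,0)^T$. The first three columns of $G$ then equal $NK(z)$ for a constant $4\times3$ matrix $N$. Each nonzero vector in the left kernel of $N$ gives a $B$-slice of rank at most two, so $N$ has rank three. After row operations,
\[
T(a)=\begin{bmatrix}K(z)+z_0X&Yz+z_0s\\z_0m^T&n^Tz+\mu z_0\end{bmatrix}.
\]
Here $m,n\ne0$, since the last row is a $B$-slice of rank at least two. For general $z$, the left kernel of $G(z)$ is spanned by $((n^Tz)z^T,-z^TYz)$. The coefficient $\tr(M\adj G)$ of $z_0$ in $D_A$ vanishes, so
\begin{equation}
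\label{eq:first}
(n^Tz)(z^TXz)=(m^Tz)(z^TYz).
\end{equation}

Suppose that $n^Tz$ divides $z^TYz$. On the plane $n^Tz=0$, both $(z^T,0)$ and $(0,0,0,1)$ lie in the left kernel of $G(z)$. This gives a pencil of slices of rank at most two, which is impossible.

Hence $n^Tz$ divides $m^Tz$, and we rescale $z_0$ so that $m=n$. By \eqref{eq:first}, $X-Y$ is skew-symmetric. A substitution $z\mapsto z+z_0d$ adds $K(d)$ to $X$ and otherwise changes only $s$ and $\mu$. So we may assume $X=Y$. For $b=(\beta,\beta_0)$ and $c=(w,-w_0)$ we obtain
\begin{align*}
T(a,b,c)={}&\beta^T(z\times w)-(s^T\beta+\mu\beta_0)z_0w_0\\
&+(X^T\beta+\beta_0m)^T(z_0w-w_0z).
\end{align*}
The $B$-slices with $s^T\beta+\mu\beta_0=0$ are thus skew-symmetric. They form a space of dimension at least three. The Pfaffian is a quadratic form on this space, so it has two independent zeros. These are $B$-slices of rank at most two, a contradiction.
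\end{proof}

\begin{lemma}
\label{le:limit}
If $T$ is exceptional, then $\mathcal M$ is a limit of tensors equivalent to $T$.
\end{lemma}
\begin{proof}
Let $Q_A,Q_B,Q_C\subset\mathbb P^3$ be the irreducible quadrics given by Lemma \ref{le:quadric}.

First we show that some slice has rank two. Suppose not. Then $T(a)$ has rank three at every point of $Q_A$, and its left kernel defines a morphism $Q_A\to Q_B$. The same construction with $A$ and $B$ exchanged gives its inverse. Both quadrics have dualizing sheaf $\mathcal O(-2)$, so this isomorphism preserves the degrees of curves. The same holds for the right kernel, which maps $Q_A$ to $Q_C$. On a line in $Q_A$ we have $\adj T(a)=u(a)v(a)^T$, where $u$ and $v$ are nowhere vanishing vectors of binary forms. They represent the two kernel maps, so both have degree one. But the adjugate has degree three, a contradiction.

Next suppose that the $B$-slice at $\beta_0$ has rank two. Then
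\[
\ell_{AB}=\{a:T(a,\beta_0,\cdot)=0\}
\]
is a plane. The corresponding $A$-pencil has a zero row and Schmidt rank at least five. So it is equivalent to \eqref{eq:bad} with a fourth row of zeros. Its member with $y_1=0$ has rank two. By symmetry, all three directions have a slice of rank two. Let these slices be at $\alpha_0,\beta_0,\gamma_0$, which are unique up to scalars.

Define $\ell_{AC},\ell_{BA},\dots$ in the same way. For example, $\ell_{BA}$ and $\ell_{CA}$ are the left and right kernels of $T(\alpha_0)$. From \eqref{eq:bad} we read off
\begin{equation}
\label{eq:three}
\begin{gathered}
\alpha_0\in\ell_{AB},\qquad\ell_{AB}\ne\ell_{AC},\\
T(\ell_{AB},\ell_{BA},\ell_{CA})=0.
\end{gathered}
\end{equation}
The second statement holds because \eqref{eq:bad} has no constant right kernel vector. The third says that the pencil vanishes where rows $3,4$ meet columns $1,3$. These statements hold for every ordering of $A,B,C$. So we can choose bases $\alpha_i,\beta_j,\gamma_k$, with indices $0,\dots,3$, such that
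\begin{align*}
\ell_{AB}&=\langle\alpha_0,\alpha_1\rangle,&\ell_{AC}&=\langle\alpha_0,\alpha_2\rangle,\\
\ell_{BC}&=\langle\beta_0,\beta_1\rangle,&\ell_{BA}&=\langle\beta_0,\beta_2\rangle,\\
\ell_{CA}&=\langle\gamma_0,\gamma_1\rangle,&\ell_{CB}&=\langle\gamma_0,\gamma_2\rangle.
\end{align*}
Put $t_{ijk}=T(\alpha_i,\beta_j,\gamma_k)$. The definitions of the planes and \eqref{eq:three} give, for all $k$,
\begin{equation}
\label{eq:zero}
t_{00k}=t_{10k}=t_{02k}=t_{120}=t_{121}=t_{221}=0,
\end{equation}
together with all cyclic shifts of the indices. In the slice at $\gamma_0$, only $t_{130},t_{320},t_{330}$ can be nonzero. This slice has rank two, so $t_{130}t_{320}\ne0$. Likewise, the cyclic shifts of these two entries are nonzero.

Finally, take the weights $(w_0,w_1,w_2,w_3)=(0,1,1,2)$. Let $T_\epsilon$ have entries $\epsilon^{w_i+w_j+w_k-3}t_{ijk}$. It is equivalent to $T$ for $\epsilon\ne0$. By \eqref{eq:zero}, all entries of total weight at most two vanish, so $T_0=\lim_{\epsilon\to0}T_\epsilon$ exists. With the columns in the order $1,3,0,2$, the slice $T_0(\sum_ix_i\alpha_i)$ is
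\begin{equation}
\label{eq:blocks}
\begin{bmatrix}t_{301}x_3&t_{203}x_2\\t_{111}x_1&t_{013}x_0\end{bmatrix}
\oplus
\begin{bmatrix}t_{320}x_3&t_{222}x_2\\t_{130}x_1&t_{032}x_0\end{bmatrix}.
\end{equation}
Its determinant is a nonzero multiple of
\[
(x_0x_3-\lambda x_1x_2)(x_0x_3-\lambda'x_1x_2)
\]
for some $\lambda,\lambda'$. Writing $D_A=q^2$, this determinant is also the limit of
\[
\bigl(\epsilon^{-2}q(x_0,\epsilon x_1,\epsilon x_2,\epsilon^2x_3)\bigr)^2.
\]
So $q$ has no monomial of weight below two, and the determinant is the square of the weight-two part of $q$. Hence $\lambda=\lambda'$.

Every quadratic monomial of weight above two contains $x_3$. Thus $\lambda=0$ would make $q$ divisible by $x_3$, contrary to its irreducibility. So $\lambda\ne0$. By rescaling rows and columns, we turn both blocks in \eqref{eq:blocks} into $\left[\begin{smallmatrix}x_3&x_2\\\lambda x_1&x_0\end{smallmatrix}\right]$. Therefore $T_0$ is equivalent to $\mathcal M$.
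\end{proof}

The Schmidt rank can drop in a limit, so we still need a bound on a whole neighborhood of $\mathcal M$. We obtain it from a decomposition at which the summation map has surjective differential. The same principle is applied at the zero tensor in \cite{BM}.

\begin{lemma}
\label{le:open}
Every tensor sufficiently close to $\mathcal M$ has Schmidt rank at most eight.
\end{lemma}
\begin{proof}
For $j=0,\dots,3$, let $v_j=(1,j)^T$ and $w_j=(1,j^2)^T$. By the Vandermonde determinant, the matrices $v_jw_j^T$ form a basis of $\bbM_2$. Let $n_j\in\mathbb R^3$ be unit vectors, any three of which are independent. Put $p_j^\pm=(I_2\pm n_j\cdot\sigma)/2$. For a suitable basis $\xi_j$ of $\bbC^4$,
\[
\mathcal M=\sum_{j,\pm}\xi_j\otimes(v_jw_j^T\otimes p_j^\pm)\in\bbC^4\otimes\bbM_4.
\]
The eight matrices in parentheses have rank one. By the submersion theorem, it suffices to show that the map summing eight product tensors has surjective differential at this decomposition.

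Let $\Phi$ be a linear functional vanishing on the image of the differential, and put $\Phi_j=\Phi(\xi_j\otimes\cdot)$. Vary the row and column factors of the two terms with index $j$. This shows that $\Phi_j$ vanishes on $v_jw^T\otimes Z$ and $vw_j^T\otimes Z$ for all $v,w,Z$. Hence
\[
\Phi_j(vw^T\otimes Z)=\det(v,v_j)\det(w,w_j)\,h_j(Z)
\]
for a functional $h_j$ on $\bbM_2$. Varying the first factor of the terms with index $k\ne j$ gives $h_j(p_k^\pm)=0$. These six projectors span $\bbM_2$. So every $h_j$ vanishes, and $\Phi=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:max}
The maximal Schmidt rank of a three-qubit operator is eight. Equivalently, the maximal rank in $\bbC^4\otimes\bbC^4\otimes\bbC^4$ is eight. In particular, no three-qubit unitary gate has Schmidt rank nine or more.
\end{theorem}
\begin{proof}
If $T$ is not exceptional, then $\sr(T)\le8$ by Lemma \ref{le:key}. If $T$ is exceptional, then $\sr(T)\le8$ by Lemmas \ref{le:limit} and \ref{le:open}.

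For sharpness, label the qubits by $j\in\mathbb Z_3$ and consider the Hermitian operator
\[
\Omega=\sum_{j}\bigl(\sigma_3^{(j)}+\sigma_1^{(j)}\sigma_2^{(j+1)}-\sigma_2^{(j)}\sigma_1^{(j+1)}\bigr).
\]
In the basis $I_2,\sigma_1,\sigma_2,\sigma_3$, its trilinear form is
\[
\Delta+a_3b_0c_0+a_0b_3c_0+a_0b_0c_3,
\]
where $\Delta$ is the $3\times3$ determinant in the coordinates with indices $0,1,2$. Apply Lemma \ref{le:known} (iii) to $a_3,b_3,c_3$ in turn. We get $\sr(\Omega)\ge3+\sr(T')$, where
\[
T'=\Delta+l(a)b_0c_0+a_0l'(b)c_0+a_0b_0l''(c)
\]
is a $3\times3\times3$ tensor and $l,l',l''$ are linear forms. Scale the coordinates with index $0$ by $\epsilon^2$ and the others by $\epsilon^{-1}$. Then $T'$ tends to $\Delta$ as $\epsilon\to0$.

The linear map $\kappa(u\otimes v\otimes w)=K(u)\otimes vw^T$ sends product tensors to $9\times9$ matrices of rank at most two. The matrix $\kappa(\Delta)$ represents the invertible map $X\mapsto X^T-(\tr X)I_3$ on $\bbM_3$. So $\kappa$ of the scaled tensor is invertible for small $\epsilon$. Hence $\sr(T')\ge5$ and $\sr(\Omega)\ge8$.
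\end{proof}

The new part of Theorem \ref{thm:max} is the upper bound. The lower bound combines the substitution method with Strassen's equations \cite{Strassen83}. The operator $\Omega$ is equivalent to the structure tensor of the exterior algebra on two generators, so the lower bound can also be deduced from the classification of algebras of minimal rank \cite{Blaser}. Note that $\Omega$ is not unitary.

We next turn to the unitary candidate of \cite{SCH}. In the basis $|0\rangle\langle0|$, $|0\rangle\langle1|$, $|1\rangle\langle0|$, $|1\rangle\langle1|$ of $\bbM_2$, indexed by $0,\dots,3$, it is the permutation gate with trilinear form
\begin{align*}
U_8={}&a_0(b_0c_0+b_1c_2)+a_1(b_3c_0+b_2c_2)\\
&+a_2(b_0c_1+b_1c_3)+a_3(b_2c_1+b_3c_3).
\end{align*}

\begin{theorem}
\label{thm:u8}
The gate $U_8$ has Schmidt rank seven.
\end{theorem}
\begin{proof}
Introduce the coordinates
\begin{gather*}
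(x_{ij})=\begin{bmatrix}a_1&a_3\\a_0&a_2\end{bmatrix},\quad
(y_{jk})=\begin{bmatrix}c_0-c_2&c_0+c_2\\c_1-c_3&c_1+c_3\end{bmatrix},\\
(z_{ik})=\begin{bmatrix}b_3-b_2&b_3+b_2\\b_0-b_1&b_0+b_1\end{bmatrix}.
\end{gather*}
Expanding gives $2U_8=\mathcal M-2x_{12}y_{21}z_{11}$. Winograd's form of Strassen's algorithm is the identity
\begin{align*}
\mathcal M={}&x_{12}y_{21}z_{11}+x_{11}y_{11}(z_{11}+\zeta)+\xi\eta\zeta\\
&+(x_{12}-\xi)y_{22}z_{12}+x_{22}(y_{21}-\eta)z_{21}\\
&+(x_{21}+x_{22})(y_{12}-y_{11})(z_{12}+z_{22})\\
&+(x_{11}-x_{21})(y_{22}-y_{12})(z_{21}+z_{22}),
\end{align*}
where $\xi=x_{21}+x_{22}-x_{11}$, $\eta=y_{11}-y_{12}+y_{22}$ and $\zeta=z_{12}+z_{21}+z_{22}$. Changing the sign of the first term expresses $2U_8$ as a sum of seven products.

The bound $\sr(U_8)\ge7$ is given in \cite{SCH}. It also follows from the theorem that every tensor with the same support as $\mathcal M$ has Schmidt rank at least seven \cite{BCZ}.
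\end{proof}

\section{Implementation with the fewest CNOT gates}
\label{sec:cnot}

In this section, a circuit acts on three qubits without ancillas and consists of CNOT gates and one-qubit unitary gates. Let $\nu(r)$ be the least number of CNOT gates in a circuit of Schmidt rank $r$. We first show that three CNOT gates skip two values of the Schmidt rank.

\begin{theorem}
\label{thm:three}
A circuit with at most three CNOT gates has Schmidt rank at most four or exactly seven.
\end{theorem}
\begin{proof}
Move all one-qubit gates to the end of the circuit and discard them. Call the resulting operator $U$. Each CNOT gate becomes
\begin{equation}
\label{eq:cz}
\sum_{s,t=0}^1(-1)^{st}P_s\otimes Q_t,
\end{equation}
where $\{P_s\}$ and $\{Q_t\}$ are the rank-one projectors of orthonormal bases of the two qubits.

Suppose first that some qubit, say $C$, meets at most one gate. If it meets none, then $\sr(U)\le4$. Otherwise we may assume that this gate joins $C$ to $B$. Then
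\[
U=\sum_{j=0}^1G_1(I_2\otimes P_j)G_0\otimes C_j,
\]
where $G_0,G_1$ act on $AB$ and together contain at most two gates.

If $G_1=I_4$, then the $AB$ factor of each summand lies in $\bbM_2\otimes P_j\bbM_2$. Since $\dim P_j\bbM_2=2$, we get $\sr(U)\le4$. The case $G_0=I_4$ is the same. Otherwise $G_1=\sum_sA_s\otimes R_s$ and $G_0=\sum_tA'_t\otimes R'_t$, with rank-one projectors $R_s,R'_t$. Then $R_sP_jR'_t=\theta_{stj}B_{st}$ for scalars $\theta_{stj}$ and matrices $B_{st}$ independent of $j$. Hence
\[
U=\sum_{s,t}A_sA'_t\otimes B_{st}\otimes\sum_j\theta_{stj}C_j,
\]
and again $\sr(U)\le4$.

In the remaining case every qubit meets two gates, so there is one gate on each pair of qubits. By \eqref{eq:cz},
\[
U=\sum(-1)^{ii'+jj'+kk'}A_{i'j}\otimes B_{j'k}\otimes C_{k'i},
\]
where each local factor is a product of two rank-one projectors from two orthonormal bases. On each qubit, either the four products are linearly independent, or the two bases agree up to order and phases and exactly two products are nonzero.

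If the second possibility occurs on $C$, then $U$ is a sum of two operators. Each is the gate on $AB$ multiplied by product operators, so it has Schmidt rank at most two. Thus $\sr(U)\le4$, and the same argument applies to $A$ and $B$. If the products are independent on all three qubits, we absorb the three invertible matrices $[(-1)^{st}]$ into the local bases. Then $U$ is equivalent to $\mathcal M$, so $\sr(U)=7$.
\end{proof}

\begin{theorem}
\label{thm:four}
We have $\nu(5)=\nu(6)=4$. Together with the values from \cite{SCH,Zhang}, this gives
\[
\begin{array}{c|ccccccc}
r&1&2&3&4&5&6&7\\\hline
\nu(r)&0&1&3&2&4&4&3
\end{array}
\]
\end{theorem}
\begin{proof}
The lower bounds follow from Theorem \ref{thm:three}. Let $H$ be the Hadamard gate. For a traceless Hermitian unitary $\tau\in\bbM_2$, let $\Lambda_A(\tau)$ and $\Lambda_C(\tau)$ apply $\tau$ to $B$, controlled by $A$ and by $C$ respectively. Each costs one CNOT gate. Consider
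\[
V=\Lambda_A(\tau_1)\,\Lambda_C(\sigma_3)\,H_C\,\Lambda_A(\tau_2)\,\Lambda_C(\tau_3).
\]
Let $\phi_0,\phi_1$ be unit vectors with $\tau_3\phi_l=(-1)^l\phi_l$. Then
\[
V=\sum_{s,j,l=0}^1\proj{s}\otimes\tau_1^s\proj{j}\tau_2^s\proj{\phi_l}\otimes\sigma_3^jH\sigma_3^l.
\]
Use the bases $|k\rangle\langle\phi_l|$ on $B$ and $\sigma_3^jH\sigma_3^l$ on $C$. If all $\langle j|\phi_l\rangle$ are nonzero, then $V$ is equivalent to the pencil $\bigoplus_l(y_1I_2+y_2\tau_1\Gamma_l)$, where
\[
\Gamma_l=\diag\left(\frac{\langle0|\tau_2|\phi_l\rangle}{\langle0|\phi_l\rangle},\frac{\langle1|\tau_2|\phi_l\rangle}{\langle1|\phi_l\rangle}\right).
\]

First take $(\tau_1,\tau_2,\tau_3)=(H,\sigma_2,H)$, and put $t=\sqrt2-1$. Then $\phi_0\propto(1,t)^T$ and $\phi_1\propto(-t,1)^T$. So $\Gamma_0=\diag(-it,i/t)$ and $\Gamma_1=\diag(i/t,-it)$. The matrices $H\Gamma_0$ and $H\Gamma_1$ are not scalar. They have determinant $-1$, and their traces are $-2i$ and $2i$. Thus the pencil has two Jordan blocks of size two with different eigenvalues. Lemma \ref{le:known} (i) gives $\sr(V)=5$.

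Next take $(\tau_1,\tau_2,\tau_3)=(\sigma_1,H,\sigma_1)$. Then $\Gamma_0=\diag(\sqrt2,0)$ and $\Gamma_1=\diag(0,-\sqrt2)$. Both $\sigma_1\Gamma_0$ and $\sigma_1\Gamma_1$ are nonzero and nilpotent. Now the two Jordan blocks share their eigenvalue, so $\sr(V)=6$.
\end{proof}

\section{Conclusions}
\label{sec:con}

We have shown that the maximal rank of a complex $4\times4\times4$ tensor is eight, which rules out three-qubit gates of Schmidt rank nine or more. We have also proved that $U_8$ has Schmidt rank seven, and that Schmidt ranks five and six require exactly four CNOT gates. The one value still undecided for unitary gates is eight. By Theorem \ref{thm:three}, a gate of that Schmidt rank would need at least four CNOT gates.

\end{document}
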